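# A short proof of the classification of hyperbolic increasing unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Balakumar, Borah, Mahajan and Verma on Kobayashi hyperbolic manifolds that are increasing unions of copies of one domain. The hardest ingredient, normality of scaled maps at a point of Levi corank one, is obtained by summing one explicit plurisubharmonic function over dyadic scales. We strengthen the results for convex domains and for the symmetrized polydisc. One clause of the original theorem is false, and we give a counterexample and a correct replacement.

## 1. Introduction

A complex manifold $M$ is *exhausted by* $\Omega$ if it is an increasing union of open sets $M_j$ biholomorphic to $\Omega$. We write $\cong$ for biholomorphism and $\Delta$ for the unit disc. We abbreviate plurisubharmonic to psh. We use the following classes of bounded domains.

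* A *Levi corank one* domain in $\mathbb C^n$, $n\ge2$, has smooth pseudoconvex boundary of finite D'Angelo type, and its Levi form has at least $n-2$ positive eigenvalues everywhere.
* A *polyhedron* in $\mathbb C^2$ is a domain $\{\rho_1<0,\dots,\rho_k<0\}$ such that, at each boundary point, the forms $\partial\rho_i$ of the vanishing $\rho_i$ are linearly independent. Either one $\rho_i$ vanishes there (a smooth point) or two do (a corner).
* A polyhedron is *strongly pseudoconvex* if the $\rho_i$ are $C^2$ and each face is strongly pseudoconvex, corners included. It is *Levi-flat* if the $\rho_i$ are $C^\infty$ and the boundary is Levi-flat at smooth points.
* The *symmetrized polydisc* $\mathbb G_n$ is the image of $\Delta^n$ under the elementary symmetric functions.

In [1], strong pseudoconvexity is worded for smooth points. We include corners because the proof and the list of limits in [1] are taken from Kim–Yu [9], whose domains are intersections of strongly pseudoconvex domains.

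**Theorem.** *Let $M$ be a hyperbolic manifold exhausted by a bounded domain $\Omega\subset\mathbb C^n$. In each case below, either $M\cong\Omega$ or the stated conclusion holds.*

**(a)** *If $\Omega$ has Levi corank one and type at most $2m$, then*
$$M\cong\{2\operatorname{Re}z_n+P(z_1)+|z_2|^2+\dots+|z_{n-1}|^2<0\},$$
*where $P\ne0$ is a subharmonic polynomial of degree at most $2m$ without harmonic terms.*

**(b)** *If $\Omega$ is convex, then $M$ is biholomorphic to a hyperbolic convex domain that is a local Hausdorff limit of affine images of $\Omega$. If $\partial\Omega$ is smooth and of type at most $2m$ at the point $p$ of §2, this domain can be written $\{2\operatorname{Re}z_n+P(z_1,\dots,z_{n-1})<0\}$, with $P$ a convex polynomial of degree at most $2m$.*

**(c)** *If $\Omega$ is a strongly pseudoconvex polyhedron, then $M$ is biholomorphic to $\mathbb B^2$, to $\Delta^2$, or to $\{\operatorname{Im}z_1+1>c|z_2|^2,\ \operatorname{Im}z_2>-1\}$ with $c>0$.*

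**(d)** *If $\Omega$ is a simply connected Levi-flat polyhedron, then $M\cong\Delta^2$.*

**(e)** *If $\Omega=\mathbb G_n$, then $M\cong\mathbb G_{n_1}\times\dots\times\mathbb G_{n_k}$ with $n_1+\dots+n_k=n$.*

Parts (a)–(e) contain, in order, parts (i), (ii), (iii), (v) and (vi) of [1, Theorem 1.1]. All references to [1] are to the arXiv version. Part (b) drops the smoothness assumption. In place of (e), [1] assumes that $M$ is a bounded domain and obtains only a proper correspondence to $\Delta^n$.

The remaining part (iv) of [1] asserts that $M\cong\Omega$ if $M$ is complete hyperbolic and $\Omega$ is the minimal ball, or any bounded convex domain without nontrivial analytic varieties in its boundary. **That assertion is false.** In §8 we exhaust $\mathbb B^n$ by the minimal ball. Part (b) is the correct replacement and needs neither extra hypothesis. We do not treat the separate results of [1] on non-hyperbolic $M$.

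### Previous work

Fornæss–Stout [5] and Fornæss–Sibony [3] initiated the problem, and the latter settled the hyperbolic case when $\Omega/\operatorname{Aut}\Omega$ is compact. Behrens treated strongly pseudoconvex $\Omega$ (see [1, §1]). Ninh–Trinh [10] treated $h$-extendible points under a nontangential approach condition.

The proof in [1] imports several substantial results:

* Cho's normal form and the normality theorem of Thai–Thu [13];
* the convex scaling results of McNeal, Gaussier and Zimmer;
* the scaling of Kim–Yu [9];
* the invariant volume argument of Fu–Wong [7];
* a Montel theorem for proper correspondences.

Parts of this have since been simplified. Ninh–Trinh–Nguyen [11] shortened the final step, assuming normality and a taut limit domain. Berteloot [2] gave an elementary proof of finite type normality in $\mathbb C^2$, using Catlin's comparison of polydiscs with different centres and a Zalcman renormalization. Pu–Wang [12] scaled convex Levi-flat polyhedra.

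### What is new

We use none of those results. The main new step is the normality proof in §3. It works in all dimensions and keeps the centre fixed, so it needs no comparison between centres, renormalization or prior metric estimates. The Levi-flat case is handled by direct scaling without convexity. One short lemma finishes every case, without tautness or convergence of Kobayashi metrics.

Several ideas are borrowed. Scaling is due to Pinchuk, and in the convex case to Frankel [6]. Summation over scales goes back to Bishop's peak functions and to [4]. Psh functions that tend to $-\infty$ at infinity were used by Gaussier [8]. Our coordinates in §3 imitate Bochner's, §4 uses the proof of Auerbach's lemma, and working along a boundary leaf follows [7]. Lemma 1 is a variant of the limit arguments in [1, 3, 11].

## 2. Passing to the limit

The notation $f_j:X\dashrightarrow Y$ means that the $f_j$ are holomorphic and that each compact subset of $X$ lies in the domain of $f_j$ for large $j$. Convergence is locally uniform. We pass to subsequences freely.

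Fix $o\in M_1$ and biholomorphisms $\psi_j:M_j\to\Omega$. By Montel's theorem,
$$\psi_j\to h:M\to\overline\Omega,\qquad p_j:=\psi_j(o)\to p:=h(o).$$
Let $d_X$ denote the Kobayashi distance of $X$. It induces the topology when $X$ is hyperbolic.

**Lemma 1.** *Let $D$ be a connected hyperbolic $n$-manifold. Suppose that $G_j:M\dashrightarrow D$ converge to $G:M\to D$, and that $F_j:D\dashrightarrow M$ satisfy $F_j(G_j(x))=x$ for each $x$ and all large $j$. Then $G$ is biholomorphic.*

*Proof.* If $B\Subset D$ is a coordinate ball about $G(x)$, then
$$d_M\big(F_j(G(x)),x\big)\le d_B\big(G(x),G_j(x)\big)\to0.\tag{1}$$
So $G$ is injective, hence open, and $H_j=G\circ F_j$ tends pointwise to the identity on $G(M)$.

Let $y\in D$ lie in the closure of $G(M)$, and let $B\Subset D$ be a coordinate ball about $y$. Choose $\eta>0$ with $\{d_D(\cdot,y)<4\eta\}\subset B$. Put $B'=\{d_B(\cdot,y)<\eta\}$ and pick $y'\in B'\cap G(M)$. For $y''\in B'$,
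$$d_D(H_j(y''),y)\le d_B(y'',y')+d_D(H_j(y'),y)\le3\eta+o(1).$$
Thus $H_j(B')\subset B$ for large $j$. By Vitali's theorem, $H_j\to\mathrm{id}$ on $B'$. Hence $y\in H_j(B')\subset G(M)$ for large $j$. So $G(M)$ is open and closed. ∎

**The case $p\in\Omega$.** For $x$ near $o$, inequality (1) applies with $G_j=\psi_j$ and $F_j=\psi_j^{-1}$. So $h$ is injective near $o$, and by Hurwitz's theorem its Jacobian vanishes nowhere. Each $h(x)$ is therefore a value of $\psi_j$ for large $j$. Thus $h(M)\subset\Omega$, and Lemma 1 gives $M\cong\Omega$.

From now on $p\in\partial\Omega$.

**Corollary 2.** *Let $U\supset h(M)$ be open, and let $A_j:U\to\mathbb C^n$ be injective and holomorphic with $A_j(p_j)=0$. Assume the following.*

1. *On each compact subset of $\mathbb C^n$, the set $A_j(\Omega\cap U)$ is given for large $j$ by $r_j<0$, where $r_j\to r$.*
2. *The function $r$ is continuous and psh, and $D=\{r<0\}$ is a hyperbolic domain containing $0$.*
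3. *The sequence $G_j=A_j\circ\psi_j$ is locally bounded.*

*Then $M\cong D$.*

*Proof.* A limit $G$ of the $G_j$ satisfies $r\circ G\le0$ and $r(G(o))<0$. By the maximum principle, $G(M)\subset D$. Apply Lemma 1 with $F_j=\psi_j^{-1}\circ A_j^{-1}$. ∎

We also use two familiar observations.

**(R)** If functions $f_j:M\dashrightarrow\mathbb C$ have a common value at $o$, and on each compact set eventually omit a fixed closed ray, then they are locally bounded. To see this, map the complement of the ray onto $\Delta$ and use Montel's theorem and the maximum principle.

**(P)** Suppose that $f$ is holomorphic near $q\in h(M)$, that $f(q)=0$, and that $\operatorname{Re}f(Z)\le-c|Z-q|^2$ on $\overline\Omega$ near $q$, with $c>0$. Then $h\equiv q$. This follows from the maximum principle for $\operatorname{Re}f\circ h$ and the identity theorem.

## 3. Levi corank one: proof of (a)

Let $\rho$ be a defining function. Put $d=2m$ and $\delta_j=-\rho(p_j)$. Polynomials in $z$ may involve $\bar z$ unless they are called holomorphic. The norm $\|\cdot\|$ is the sum of the moduli of the coefficients.

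### Step 1. Completing the square

For $q$ near $p$, choose affine coordinates $Z$ centred at $q$ and depending continuously on $q$, such that $\rho=\rho(q)+\operatorname{Re}Z_n+O(|Z|^2)$ and $(\rho_{Z_\alpha\bar Z_\beta}(0))$ is the identity matrix. Here Greek indices run from $2$ to $n-1$. The Taylor polynomial of degree $d$ of $\rho$ is
$$\rho(q)+\operatorname{Re}w+\sum_{I,J\ne0}t_{IJ}Z^I\bar Z^J,$$
where $w=Z_n+O(|Z|^2)$ is a holomorphic polynomial. With $e_\alpha$ the unit multi-indices, put
$$z=Z_1,\qquad \xi_\alpha=\sum_{I\ne0}t_{Ie_\alpha}Z^I.$$
The map $Z\mapsto(z,\xi,w)$ has Jacobian determinant $1$ at $0$. It therefore gives coordinates on a fixed neighbourhood $U$ of $p$, with bounds uniform in $q$.

In $\sum t_{IJ}Z^I\bar Z^J-|\xi|^2$, the coefficient of $Z^I\bar Z^J$ is $t_{IJ}-\sum_\alpha t_{Ie_\alpha}t_{e_\alpha J}$. This vanishes when $I$ or $J$ is some $e_\beta$. Every other $Z^I$ with $I\neq0$, expanded in the new coordinates, contains only monomials divisible by $z$, by $w$, or by some $\xi_\alpha\xi_\beta$. Multiplying out gives
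$$\rho=\rho(q)+\operatorname{Re}w+|\xi|^2+P_q(z)+\operatorname{Re}\big(\xi\cdot Q_q(z)\big)+E_q.\tag{2}$$
Here $P_q$ and the vector $Q_q$ are polynomials of degree at most $d$ divisible by $z\bar z$. The error $E_q$ is a sum, with uniform bounds, of

* monomials of degree at least $2$ containing $w$ or $\bar w$;
* monomials of degree at least $3$ that are at least quadratic in $\xi,\bar\xi$;
* a smooth function vanishing to order $d+1$.

When $q=p$, the curve $\xi=w=0$ has order of contact at most $d$ with $\partial\Omega$. So $P_p\ne0$, and $\|P_q\|$ is bounded below for $q$ near $p$.

### Step 2. The models

Take $q=p_j$ with $j$ large. For $0<\varepsilon\le1$, define $\tau>0$ and $A_{j,\varepsilon}:U\to\mathbb C^n$ by
$$\|P_q(\tau\,\cdot)\|+\|Q_q(\tau\,\cdot)\|^2=\varepsilon,\qquad A_{j,\varepsilon}=\Big(\frac z\tau,\frac\xi{\sqrt\varepsilon},\frac w\varepsilon\Big).$$
The left side of the first equation is a polynomial in $\tau$ with nonnegative coefficients and exponents between $2$ and $2d$. Hence
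$$\tfrac12|A_{j,\varepsilon}|\le|A_{j,2\varepsilon}|\le\gamma|A_{j,\varepsilon}|,\qquad\gamma=2^{-1/(2d)}.\tag{3}$$
The bounds of Step 1 also give $\sqrt\varepsilon\lesssim\tau\lesssim\varepsilon^{1/d}$.

**Lemma 3.** *Every sequence of pairs $(j,\varepsilon)$ with $\delta_j\le\varepsilon\to0$ has a subsequence along which*
$$\varepsilon^{-1}\rho\circ A_{j,\varepsilon}^{-1}\to-t+\operatorname{Re}w+|\xi|^2+P(z).$$
*Here $t=\lim\delta_j/\varepsilon\in[0,1]$, and $P\ne0$ is a subharmonic polynomial of degree at most $d$ divisible by $z\bar z$.*

*Proof.* Each term of $E_q$ contributes $O(\varepsilon^{1/d})$ in $C^2$ on compact sets. By (2), there is a $C^2_{\rm loc}$ limit
$$r=-t+\operatorname{Re}w+|\xi|^2+P(z)+\operatorname{Re}(\xi\cdot Q(z)),\qquad\|P\|+\|Q\|^2=1.$$
Since $dr\ne0$, the Levi condition passes to $\{r=0\}$. Over every $(z,\xi)$ this hypersurface has a point, and at that point a complex tangent vector $(1,0,*)$. Therefore $P_{z\bar z}+\operatorname{Re}(\xi\cdot Q_{z\bar z})\ge0$ for all $z$ and $\xi$. This forces $Q_{z\bar z}=0$ and $P_{z\bar z}\ge0$. As $z\bar z$ divides $Q$, we get $Q=0$ and $\|P\|=1$. ∎

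### Step 3. One psh function at each scale

**Lemma 4.** *There is $C\ge2$ such that, whenever $\delta_j\le\varepsilon\le1/C$, some psh function $\varphi$ on $\Omega\cap U$ satisfies*
$$|\varphi|\le C|A_{j,\varepsilon}|\ \text{ everywhere},\qquad\varphi=-1\ \text{ where }|A_{j,\varepsilon}|\ge C.$$

*Proof.* Otherwise, counterexamples for $C=2,3,\dots$ form a sequence as in Lemma 3. It suffices to construct $\varphi$, with one constant, along a tail of the convergent subsequence. We work on $\Omega'=A_{j,\varepsilon}(\Omega\cap U)$.

The limit $P$ is subharmonic and not harmonic. So its mean over $|z|=R$ is a nonconstant increasing polynomial in $R$ that vanishes at $0$. Choose $R$ so that this mean is $3$. Let $f$ be the holomorphic polynomial with $\operatorname{Re}f=P$ on $|z|=R$ and $f(0)=3$. Put
$$W=w+f(z),\qquad b=3+\max_{|z|\le R}(\operatorname{Re}f-P)\ge6,$$
$$V=\{|z|<R,\ |\xi|^2<b,\ |b-W|<b\}.$$
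Then $V$ is a bounded neighbourhood of $0$. Far along the subsequence, Lemma 3 gives
$$\operatorname{Re}W+|\xi|^2<2+\operatorname{Re}f(z)-P(z)\le b-1\quad\text{on }\Omega'\cap\overline V.$$
On this set we therefore have $|b-W|>1$, and $\operatorname{Re}W<2$ wherever $|z|=R$ or $|\xi|^2=b$. It follows that $|b-W|>b-2$ on $\Omega'\cap\partial V$. So the pluriharmonic function
$$u=\frac{\log(b-3)-\log|b-W|}{\log(b-2)-\log(b-3)}$$
vanishes at $0$ and is less than $-1$ on $\Omega'\cap\partial V$.

Set $\varphi=\max(u,-1)$ on $\Omega'\cap V$, and $\varphi=-1$ on $\Omega'\setminus V$. This function is psh and uniformly bounded. In a fixed neighbourhood of $0$ it equals the fixed smooth function $u$. Both required properties follow. ∎

### Step 4. Summing over the scales

Write $A_j=A_{j,\delta_j}$. For large $j$, let $N$ be the largest integer with $2^N\delta_j\le1/C$. Let $\varphi_k$ be the function of Lemma 4 for $\varepsilon=2^k\delta_j$, and put $\sigma_j=\varphi_0+\dots+\varphi_N$. We claim that, with $C_1$ independent of $j$,
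$$-C_1|A_j|\le\sigma_j\le C_1-\log^+|A_j|\quad\text{on }\Omega\cap U.\tag{4}$$

Fix a point, and let $a_k$ be the value of $|A_{j,2^k\delta_j}|$ there. The lower bound holds because $|\varphi_k|\le C\gamma^ka_0$, by (3).

For the upper bound, let $l$ be the number of indices $k\le N$ with $a_k\ge C$. Since $a_k$ decreases, these are the indices $k<l$. Hence
$$\sigma_j\le-l+\frac{C^2}{1-\gamma}.$$
The number $a_l$ is uniformly bounded. If $l\le N$, then $a_l<C$. If $l=N+1$, the scale $2^l\delta_j$ exceeds $1/C$, so the corresponding map is uniformly bounded on $U$. Since $a_0\le2^la_l$, we get $\log^+a_0\le l+O(1)$. This proves (4).

Now let $g:\Delta\to A_j(\Omega\cap U)$ be holomorphic. Apply the sub-mean inequality to $\sigma_j\circ A_j^{-1}\circ g$. By (4), the mean of $\log^+|g|$ over $|\zeta|=3/4$ is at most $C_1(1+|g(0)|)$. As $\log^+|g|$ is nonnegative and subharmonic, the Poisson inequality gives
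$$\log^+|g(\zeta)|\le5C_1\big(1+|g(0)|\big),\qquad|\zeta|\le\tfrac12.\tag{5}$$

### Step 5. Conclusion

The maps $G_j=A_j\circ\psi_j$ are eventually defined on a small coordinate ball about $o$, and $G_j(o)=0$. Applying (5) to linear discs shows that they are bounded on the ball of half the radius. Since $A_j^{-1}\to p$, we get $h\equiv p$ there, and hence on $M$. So $G_j:M\dashrightarrow\mathbb C^n$, and (5) propagates local boundedness along chains of coordinate balls.

Lemma 3 with $\varepsilon=\delta_j$ gives the limit domain $D=\{\operatorname{Re}w+|\xi|^2+P(z)<1\}$. Each holomorphic disc in $D$, once slightly shrunk, lies in $A_j(\Omega\cap U)$ for large $j$. So (5) holds for discs in $D$. By Cauchy's estimate, the Kobayashi–Royden metric of $D$ is locally bounded below, and $D$ is hyperbolic.

Corollary 2 gives $M\cong D$. Setting $z_n=(w-1)/2$ proves (a). ∎

## 4. Convex domains: proof of (b)

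Let $K_j$ be the set of complex linear forms $\ell$ with $\operatorname{Re}\ell(Z-p_j)\le1$ on $\Omega$. It is compact and has interior. Choose $\ell_1,\dots,\ell_n\in K_j$ that maximize the modulus of their determinant, and put $A_j(Z)=(\ell_i(Z-p_j))_{i=1}^n$. By Cramer's rule, every $\ell\in K_j$ equals $\sum c_i\ell_i$ with all $|c_i|\le1$. By the separation theorem,
$$A_j(\Omega)=\{\mu_j<1\},\qquad\mu_j(z)=\max\Big\{\operatorname{Re}\sum c_iz_i:\ \sum c_i\ell_i\in K_j\Big\}.$$
The $\mu_j$ are convex, positively homogeneous and uniformly Lipschitz, and
$$\max_i\operatorname{Re}z_i\le\mu_j(z)\le\sum_i|z_i|.\tag{6}$$
So $\mu_j\to\mu$, and $A_j(\Omega)\to D=\{\mu<1\}$ in the local Hausdorff sense. All these domains lie in one product of half-planes. Hence $D$ is hyperbolic, and $A_j\circ\psi_j$ is locally bounded by (R). Corollary 2 gives $M\cong D$.

**The finite type case.** Suppose that $\partial\Omega$ is smooth near $p$, of type at most $d=2m$ at $p$. Take a convex local defining function $\rho$. Write $\delta_j=-\rho(p_j)$ and $A_j^{-1}(z)=p_j+S_jz$.

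For each unit vector $v$, the Taylor polynomial of degree $d$ of $t\mapsto\rho(p+tv)$, $t\in\mathbb C$, is nonzero. By compactness, there are $c,s_0>0$ such that, for large $j$,
$$\max_{|t|\le s}|\rho(p_j+tv)-\rho(p_j)|\ge cs^d\qquad(|v|=1,\ s\le s_0).$$
On a small affine disc in $\Omega$ centred at $p_j$, convexity gives $|\rho-\rho(p_j)|\le\delta_j$. Together with (6), this yields $\|S_j\|=O(\delta_j^{1/d})$.

Consequently $\delta_j^{-1}\rho\circ A_j^{-1}$ differs by $o(1)$ on compact sets from a polynomial of degree at most $d$. It is also bounded by $2$ on $\{\sum|z_i|<1\}$. So it converges to a convex polynomial $r$ with $r(0)=-1$, and $D=\{r<0\}$.

Choose a vector $\nu$ with $2\partial\rho(p)\nu=1$. The discs $p_j+\frac12\delta_j\Delta\nu$ eventually lie in $\Omega$, so (6) shows that $\delta_jS_j^{-1}\nu$ is bounded. Its limit $v$ satisfies $r(z+tv)=r(z)+\operatorname{Re}t$. Taking $2v$ as the last basis vector gives the stated form. ∎

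## 5. Strongly pseudoconvex polyhedra: proof of (c)

Suppose first that $p$ is a corner $\rho_1=\rho_2=0$. Replacing $\rho_i$ by $e^{K\rho_i}-1$ with $K$ large, we make both functions strictly psh near $p$. We suppress the index $j$, put $\delta_i=-\rho_i(p_j)$, and assume $\delta_1\le\delta_2$.

Let $L_i$ be the Levi polynomial and $H_i$ the complex Hessian form of $\rho_i$ at $p_j$. Uniformly in $j$,
$$\rho_i(Z)=-\delta_i+\operatorname{Re}L_i(Z)+H_i(Z-p_j)+o(|Z-p_j|^2).\tag{7}$$
On a fixed small neighbourhood $U$ of $p$, the pair $(L_1,L_2)$ is a coordinate system, and for some $c>0$,
$$\operatorname{Re}L_i+c|Z-p_j|^2<\delta_i\quad\text{on }\Omega\cap U.\tag{8}$$
Letting $j\to\infty$ and using (P), we get $h\equiv p$. Put
$$\tau=\min(\delta_2,\sqrt{\delta_1}),\qquad A_j=(w,z)=(L_1/\delta_1,\ L_2/\tau).$$
By (8) and (R), $L_i\circ\psi_j=O(\delta_i)$ locally. Then (8) with $i=1$ gives $\psi_j-p_j=O(\sqrt{\delta_1})$. Hence $L_2\circ\psi_j=O(\tau)$, and $A_j\circ\psi_j$ is locally bounded.

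Let $\alpha=\lim\tau^2/\delta_1$ and $\beta=\lim\tau/\delta_2$, so that $\max(\alpha,\beta)=1$. For bounded $(w,z)$ we have $Z-p_j=O(\tau)$, and $\tau^2/\delta_2\to0$. By (7),
$$\delta_1^{-1}\rho_1\circ A_j^{-1}\to-1+\operatorname{Re}w+a\alpha|z|^2,\qquad\delta_2^{-1}\rho_2\circ A_j^{-1}\to-1+\beta\operatorname{Re}z,$$
where $a>0$. Let $r$ be the maximum of these two limits. Then
$$D=\{r<0\}=\{\operatorname{Re}w+a\alpha|z|^2<1,\ \beta\operatorname{Re}z<1\}.$$
This is biholomorphic to $\mathbb B^2$ if $\beta=0$, and to $\Delta^2$ if $\alpha=0$. Otherwise it is a convex subdomain of a copy of the ball, and the substitution $w=iz_1$, $\beta z=iz_2$ turns it into the third domain in (c). Corollary 2 applies in all three cases.

At a smooth point, omit $\rho_2$ and take $\tau=\sqrt{\delta_1}$. Let $L_2$ be a fixed linear form in $Z-p_j$, independent of $\partial\rho_1(p)$. The same argument gives $M\cong\mathbb B^2$. ∎

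## 6. Levi-flat polyhedra: proof of (d)

We straighten a nearby leaf and dilate only in the transverse direction.

**Lemma 5.** *Let $\Sigma$ be a disc or a half-plane, and let $N$ be a neighbourhood of $\Sigma\times\{0\}$ in $\Sigma\times\mathbb C$. Let $\Phi_j:N\to\mathbb C^2$ be holomorphic, and let $\chi_j:M\dashrightarrow N$ satisfy*
$$\Phi_j\circ\chi_j=\psi_j,\qquad\chi_j\to(\chi,0),\qquad\chi:M\to\Sigma.$$
*Suppose that on each compact subset of $N$, for large $j$, we have $\Phi_j^{-1}(\Omega)=\{r_j<0\}$ with $\{r_j=0\}$ Levi-flat. Suppose also that $r_j\to r$ in $C^\infty_{\rm loc}$, where $r(z,0)=0$ and $r_w(z,0)>0$. Then $M\cong\Delta^2$.*

*Proof.* Write $\chi_j=(z_j,w_j)$. On a fixed neighbourhood of each compact subset of $\Sigma\times\{0\}$, the function $r_j$ is eventually strictly increasing in $\operatorname{Re}w$. So there are positive $\delta_j\to0$ with $r_j\big(\chi_j(o)+(0,\delta_j)\big)=0$.

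The leaves of $\{r_j=0\}$ are locally graphs of holomorphic solutions of
$$\phi'=-\frac{\partial_zr_j}{\partial_wr_j}(z,\phi).$$
The right side converges in $C^1$ to a function that vanishes on $w=0$. Apply continuous dependence along the segments issuing from $z_j(o)$. It shows that the leaf through $\chi_j(o)+(0,\delta_j)$ continues as the graph of $\phi_j:\Sigma\dashrightarrow\mathbb C$, with $\phi_j\to0$. Put
$$G_j=\Big(z_j,\ \frac{w_j-\phi_j(z_j)}{\delta_j}\Big),\qquad F_j(z,w)=\psi_j^{-1}\circ\Phi_j\big(z,\phi_j(z)+\delta_jw\big).$$

The second component of $G_j$ equals $-1$ at $o$. By the monotonicity of $r_j$, it eventually omits $[0,\infty)$ on each compact set. So $G_j\to G$ by (R). Moreover,
$$\delta_j^{-1}r_j\big(z,\phi_j(z)+\delta_jw\big)\to2r_w(z,0)\operatorname{Re}w.$$
Let $D=\Sigma\times\{\operatorname{Re}w<0\}\cong\Delta^2$. The last limit shows that $F_j:D\dashrightarrow M$. With the maximum principle, it also shows that $G(M)\subset D$. Lemma 1 applies. ∎

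### Corners

Let $q\in\overline\Omega$ be at or near a corner $\rho_1=\rho_2=0$. Put
$$u_i=2\partial\rho_i(q)(Z-q),\qquad x_i=\operatorname{Re}u_i,\qquad\varepsilon=\max(-\rho_1(q),-\rho_2(q)).$$
On $\overline\Omega$ near the corner, Taylor's formula gives $x_i\le\varepsilon+a|u|^2$, with $a>0$ independent of $q$. Set $K=5a+1$ and
$$f_i=u_i+u_1+u_2+K(u_1^2+u_2^2),\qquad i=1,2.$$
On a fixed small neighbourhood $U$ of the corner, $2K|x_i|\le1$ and $|u|\le2|f|$. Since $\operatorname{Re}u_i^2=2x_i^2-|u_i|^2$, we obtain
$$\operatorname{Re}f_i\le x_i+2x_1^++2x_2^+-K|u|^2\le5\varepsilon-|u|^2\quad\text{on }\overline\Omega\cap U.\tag{9}$$
Take $q$ to be the corner itself. Then (P) shows that $h$ is constant if $h(M)$ contains a corner.

Now suppose that $p$ is a corner, so that $h\equiv p$. Take $q=p_j$, and label the faces so that $\varepsilon=-\rho_1(p_j)$. Let $\Phi_j$ be the inverse of the affine map $(z,w)=u/\varepsilon$. By (9) and (R), the maps $\chi_j=\Phi_j^{-1}\circ\psi_j$ are locally bounded. For some $t\in[0,1]$,
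$$\varepsilon^{-1}\rho_1\circ\Phi_j\to\operatorname{Re}z-1,\qquad r_j:=\varepsilon^{-1}\rho_2\circ\Phi_j\to\operatorname{Re}w-t$$
in $C^\infty_{\rm loc}$. If $t>0$, Corollary 2 identifies $M$ with a product of half-planes. If $t=0$, the maximum principle gives $\chi_j\to(\chi,0)$ with $\chi:M\to\Sigma=\{\operatorname{Re}z<1\}$. Lemma 5 then applies with $N=\Sigma\times\mathbb C$.

### Smooth points

Suppose that $p$ is a smooth point. By the above, $h(M)$ contains no corner.

Let $h(x)$ lie on a face $\rho_i=0$. Choose local holomorphic coordinates $(z,w)$ in which the local leaf through $h(x)$ is $w=0$ and $\rho_i$ increases strictly with $\operatorname{Re}w$. Near $x$, the function $w\circ h$ takes no positive real value. By the open mapping theorem, it vanishes there. Thus the preimage of every leaf is open. Since $h^{-1}(\partial\Omega)$ is closed and $M$ is connected, $h$ maps $M$ holomorphically into a single leaf $\Lambda$, say in the face $\rho_1=0$.

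The Riemann surface $\Lambda$ carries nonconstant bounded holomorphic functions, so it has a universal covering $\pi:\Delta\to\Lambda$. The manifold $M$ is simply connected, being an increasing union of simply connected open sets. So $h=\pi\circ\chi$ with $\chi:M\to\Delta$ holomorphic.

The two components of $\pi'$ have no common zero. The Bézout identity in $\mathcal O(\Delta)$ gives a holomorphic $\nu:\Delta\to\mathbb C^2$ with $\det(\pi',\nu)=1$. Put
$$\Phi(z,w)=\pi(z)+w\nu(z),\qquad r=\rho_1\circ\Phi.$$
On a neighbourhood $N$ of $\Delta\times\{0\}$, the map $\Phi$ is locally biholomorphic and the other $\rho_i\circ\Phi$ are negative. Also $r(z,0)=0$ and $r_w(z,0)\ne0$.

We can arrange that $r_w(z,0)>0$. Locally, the leaves of $\{r=0\}$ form a smooth family of graphs $w=\phi_t(z)$, with $t$ real and $\phi_0=0$. The function $b=\partial_t\phi_t|_{t=0}$ is holomorphic and has no zeros. Differentiating $r(z,\phi_t(z))=0$ gives $\operatorname{Re}(r_w(z,0)b(z))=0$, so $\arg r_w(z,0)$ is harmonic on $\Delta$. Replace $\nu$ by $e^g\nu$, where $g$ is holomorphic with $\operatorname{Im}g=-\arg r_w(\cdot,0)$.

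It remains to lift $\psi_j$. For $x$ in a compact subset of $M$, the map $\Phi$ is injective on balls of a uniform radius about $(\chi(x),0)$. For large $j$, let $\chi_j(x)$ be the preimage of $\psi_j(x)$ in this ball. Then $\chi_j:M\dashrightarrow N$ is holomorphic and $\chi_j\to(\chi,0)$. Lemma 5 applies with $\Phi_j=\Phi$ and $r_j=r$. ∎

## 7. The symmetrized polydisc: proof of (e)

View $\mathbb G_k$ as the space of unordered $k$-tuples in $\Delta$, that is, of root sets of monic polynomials. Automorphisms of $\Delta$ act holomorphically on tuples, and concatenation is holomorphic. By the residue formula, the part of a tuple inside a circle depends holomorphically on the tuple as long as no entry lies on the circle.

Label the entries of $p_j$. We may assume that the Poincaré distance between any two entries either stays bounded or tends to infinity. This divides them into clusters of sizes $n_1,\dots,n_k$. Choose $T_{sj}\in\operatorname{Aut}\Delta$ sending one entry of the $s$-th cluster to $0$. By Montel's theorem,
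$$T_{sj}\circ\psi_j\to\chi_s:M\to\overline{\mathbb G_n},$$
and exactly $n_s$ entries of $\chi_s(o)$ lie in $\Delta$.

The same count holds at every point. Indeed, suppose that $\chi_s(x)$ has an entry $\lambda\in\partial\Delta$ of multiplicity $l$. Near $x$, the sum of the $l$ entries close to $\lambda$ is holomorphic. Its modulus is at most $l$, with equality at $x$. So the sum is constant and all these entries equal $\lambda$. The number of entries in $\Delta$ is therefore locally constant.

Let $G_j^s(x)$ consist of the $n_s$ entries of $T_{sj}(\psi_j(x))$ of least modulus. By the preceding paragraph, the maps $G_j=(G_j^1,\dots,G_j^k)$ are eventually well defined and holomorphic near each compact set. They converge to a map from $M$ into $D=\mathbb G_{n_1}\times\dots\times\mathbb G_{n_k}$. Define $F_j:D\to M$ by concatenation:
$$F_j(y^1,\dots,y^k)=\psi_j^{-1}\big(T_{1j}^{-1}y^1,\dots,T_{kj}^{-1}y^k\big).$$
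For fixed $x$, the subtuple $T_{sj}^{-1}G_j^s(x)$ of $\psi_j(x)$ stays within bounded Poincaré distance of the $s$-th cluster. For large $j$ these subtuples are disjoint, so together they make up $\psi_j(x)$. Hence $F_j(G_j(x))=x$, and Lemma 1 gives $M\cong D$. ∎

The product of the symmetrization maps is a proper map $\Delta^n\to D$ of degree $n_1!\cdots n_k!\le n!$. Its inverse is the proper correspondence required in [1, Theorem 1.1(vi)].

## 8. A counterexample to [1, Theorem 1.1(iv)]

Write $Z\cdot Z=\sum Z_i^2$. The minimal ball is $\Omega=\{|Z|^2+|Z\cdot Z|<2\}$.

**Proposition 6.** *For $n\ge2$, the complete hyperbolic manifold $\mathbb B^n$ is exhausted by the minimal ball but is not biholomorphic to it.*

*Proof.* Put $Z'=(Z_2,\dots,Z_n)$ and
$$\Psi(Z)=(w,Z'),\qquad w=(Z_1+1)^2+Z'\cdot Z'-4.$$
The map $\Psi$ is injective on $\{\operatorname{Re}Z_1>-1\}$. This half-space contains $\Omega$, because $|Z|^2+\operatorname{Re}(Z\cdot Z)=2|\operatorname{Re}Z|^2$. Direct expansion gives
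$$|Z|^2+|Z\cdot Z|-2=\operatorname{Re}w+|Z'|^2+E,$$
$$E=|Z_1-1|^2+|Z\cdot Z|-\operatorname{Re}(Z\cdot Z)\ge0.$$
So $\Psi(\Omega)$ lies in $S=\{\operatorname{Re}w+|Z'|^2<0\}\cong\mathbb B^n$.

Near $(1,0,\dots,0)=\Psi^{-1}(0)$, both $Z_1-1$ and $Z\cdot Z-1$ are $O(|w|+|Z'|^2)$. Hence $E=O\big((|w|+|Z'|^2)^2\big)$. The dilations $(w,Z')\mapsto(t^2w,tZ')$ preserve $S$. By the estimate for $E$, the images of $\Psi(\Omega)$ under them contain any given compact subset of $S$ once $t$ is large.

Thus every compact $K\subset\mathbb B^n$ lies in a copy of $\Omega$ inside $\mathbb B^n$. Apply this to $K/s$, with $s<1$ close to $1$, and multiply by $s$. The resulting copy contains $K$ and is relatively compact in $\mathbb B^n$. By induction we obtain an increasing exhaustion.

If $\Omega\cong\mathbb B^n$, then by homogeneity of the ball some biholomorphism fixes $0$. By Cartan's theorem on bounded circular domains it is linear. But the section of $\Omega$ by the first two coordinates is $\{|Z_1+iZ_2|+|Z_1-iZ_2|<2\}$, which is not an ellipsoid. ∎

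The error in [1] is in Proposition 3.2(ii). The scaled limit is there identified with $\Omega$, whereas the embedding constructed in the proof identifies it with $M$.
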